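\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\sSet}{\operatorname{sSet}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pp}{\mathbin{\square}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcM}{\mathcal{M}}

\begin{document}

\title[The minimal homotopically-behaved model structure]{A short construction of the minimal homotopically-behaved model structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

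\begin{abstract}
Feller proved that there is a minimal homotopically-behaved model structure on simplicial sets, and that its fibrant objects are detected by $J$-augmented horns. We give a short proof of this theorem and of its companion for $K$-augmented horns. The proof uses an ordinary product cylinder, for which both of Cisinski's axioms follow from a single decomposition of a product of two simplices. The same argument constructs the special horn model structure and shows that all three model structures are Cartesian.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In a quasi-category one can compose edges, and one can also compare simplices by homotopies. A homotopy between two $(n-1)$-simplices is recorded by a single $n$-simplex in which an edge $i\to i+1$ is degenerate. Feller \cite{Feller} showed that this notion of homotopy has a model structure of its own, in which composition plays no part, and he later used it in constructing a model structure for quasi-2-Segal sets \cite{Feller:q2}. The purpose of this paper is to give a much shorter proof of his theorem.

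\subsection{Homotopically-behaved model structures}

A Cisinski model structure on simplicial sets is called \emph{homotopically-behaved} if, for $n\geq 2$, an $n$-simplex with an edge $i\to i+1$ collapsed is always weakly equivalent to $\Delta[n-1]$ by the evident map. Let $J$ be the nerve of the free-living isomorphism. A \emph{$J$-augmented horn} is a horn $\Lambda^j[n]$ with a copy of $J$ attached along an edge joining $j$ to $j\pm1$.

\begin{thm*}[Feller]
Among the homotopically-behaved model structures on simplicial sets there is one with the fewest weak equivalences. A simplicial set is fibrant in it if and only if it has fillers for all $J$-augmented horns.
\end{thm*}

The detailed statement \cite[Thm.~4.33]{Feller} has eight parts. It also treats a second model structure, in which $J$ is replaced by a finite simplicial set $K$, and it compares both with the Joyal model structure and with those built from pointwise cylinders. We prove all eight parts in Theorem \ref{thm:summary}. The substantial results that we quote are Cisinski's existence theorem and, only for the comparison with quasi-categories, two theorems of Joyal. The original proof uses these as well. We use no result of \cite{Feller}.

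\subsection{The construction by pointwise cylinders}

Let $I$ be $J$ or $K$. Feller's proof, which is the only earlier one known to us, applies Cisinski's theorem to the \emph{pointwise cylinder}, obtained from $\Delta[1]\times X$ by attaching a copy of $I$ over each vertex of $X$. Checking Cisinski's axioms then takes four separate cell decompositions: one for boundaries, one for horns, one for $J$, and one for $K$ \cite[\S\S4.3--4.4]{Feller}. The last two involve edges that are not known to extend to $I$. To accommodate them, Feller enlarges the set of horns by means of triangulated polygons and ``almost-$I$-edges'' \cite[\S3.2]{Feller}, and afterwards proves that the enlargement has not changed the fibrant objects \cite[\S4.5]{Feller}.

\subsection{Product cylinders and expansions}

We use the cylinder $I\times-$ instead. The proof rests on two observations.
\begin{enumerate}
\item One can build $I$ from either of its vertices by filling horns that all have \emph{the same} edge $\Delta[1]\subseteq I$ next to the horn's vertex. In this respect $\{0\}\into I$ looks just like an augmented horn inclusion. We call such inclusions \emph{expansions}.
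\item The pushout-product of an expansion with $\partial\Delta[m]\into\Delta[m]$ can be built by filling horns whose distinguished edge is a copy of the original one over a vertex $b$ of $\Delta[m]$. When $m\geq1$, the copy $\{b\}\times I$ is present before any horn is filled, so these horns are already $I$-augmented.
\end{enumerate}
It follows that the augmented horn inclusions and the vertex inclusions generate a class that is closed under pushout-products with all monomorphisms. Both of Cisinski's axioms are instances of this closure property. Thus one decomposition replaces four, and the set of horns never has to be enlarged.

\subsection{Earlier work}

The pairing of simplices in Lemma \ref{lem:pairing} is the one used by Moss \cite[\S2]{Moss} for the classical pushout-product lemma on anodyne extensions; we record in addition which edge lies next to the vertex of each horn. Keeping track of such an edge is familiar from the theory of marked simplicial sets \cite[\S3.1]{Lurie}. The cylinder $J\times-$ is standard in Cisinski's theory, and is used for the minimal model structure in \cite{Feller:minimal}. The cell structures on $J$ and $K$ appear in \cite[Lem.~4.18]{Feller}, where they are treated as sequences of ordinary horns. Proposition \ref{prop:behaved} is \cite[Cor.~3.14]{Feller}; we keep Feller's 2-out-of-3 strategy, but dispense with generalized horns. Our contribution is to notice that the two observations above suffice for the whole construction.

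\subsection{Organization}

Section \ref{sec:background} fixes notation and states Cisinski's theorem. Section \ref{sec:horns} relates augmented horns to the property of being homotopically-behaved. Section \ref{sec:minimal} constructs the model structures and proves the main theorem. Section \ref{sec:special} draws two further consequences.

\section{Background}\label{sec:background}

\subsection{Simplicial sets and saturated classes}

We write $\ast$ for $\Delta[0]$ and $\Lambda^j[n]$ for the union of the faces $d_k\Delta[n]$ with $k\neq j$. Non-degenerate simplices of the nerve of a poset are identified with non-empty finite chains.

We recognize horn pushouts as follows. Suppose that $Y$ has exactly two non-degenerate simplices outside a subcomplex $X$, namely an $n$-simplex $\sigma$ and its face $d_j\sigma$, and that $d_k\sigma$ lies in $X$ for all $k\neq j$. Attaching first $d_j\sigma$ and then $\sigma$ along their boundaries exhibits $X\into Y$ as a pushout of $\Lambda^j[n]\into\Delta[n]$.

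A class of maps is \emph{saturated} if it is closed under pushouts, transfinite composites, and retracts. The smallest saturated class containing a set $\mcA$ is denoted by $\ol{\mcA}$. The boundary inclusions $\partial\Delta[m]\into\Delta[m]$ generate the monomorphisms in this sense. The \emph{pushout-product} of $u\colon A\into B$ and $v\colon X\into Y$ is
\[
u\pp v\colon (A\times Y)\cup(B\times X)\into B\times Y.
\]
It is a standard fact that, if one of $u$ and $v$ is fixed, the monomorphisms in the other variable for which $u\pp v$ lies in $\ol{\mcA}$ form a saturated class.

\subsection{Cisinski model structures}

A \emph{Cisinski model structure} on $\sSet$ is a cofibrantly generated model structure with the monomorphisms as cofibrations. All objects are cofibrant, so the pushout of a weak equivalence along a monomorphism is a weak equivalence \cite[Prop.~13.1.2]{Hirschhorn}. We call $\mcM'$ a \emph{localization} of $\mcM$ if every weak equivalence of $\mcM$ is one of $\mcM'$. The localization of $\mcM$ \emph{at} a map $f$ is the one with the fewest weak equivalences among the localizations in which $f$ is a weak equivalence.

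The $n$-simplices of $J$ are the words of length $n+1$ in the letters $0$ and $1$. A map into $J$ is just a function from the vertices to $\{0,1\}$. Hence $J\to\ast$ lifts against all monomorphisms, and is a trivial fibration in every Cisinski model structure. This yields the following well-known fact.

\begin{lem}\label{lem:compare}
Let $\mcM$ and $\mcM'$ be Cisinski model structures. If every fibrant object of $\mcM'$ is fibrant in $\mcM$, then $\mcM'$ is a localization of $\mcM$.
\end{lem}

\begin{proof}
In both structures $J\times X$ is a cylinder object for $X$. So in both, a map is a weak equivalence exactly when it induces a bijection on $J$-homotopy classes of maps into each fibrant object. For $\mcM'$ there are fewer objects to test.
\end{proof}

\subsection{Cisinski's theorem}

An \emph{exact cylinder} is a functor $C\otimes-$ preserving colimits and monomorphisms, together with a natural factorization
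\[
X\sqcup X=(\{0\}\otimes X)\sqcup(\{1\}\otimes X)\into C\otimes X\to X
\]
of the fold map, such that $(C\otimes A)\cap(\{\varepsilon\}\otimes B)=\{\varepsilon\}\otimes A$ for all $A\subseteq B$ and $\varepsilon=0,1$. For example, $I\times-$ is an exact cylinder whenever $I$ has two distinct chosen vertices $0$ and $1$. We write $\partial C\otimes X$ for the union of the two ends. Let $[X,W]$ be the set of maps $X\to W$ modulo the equivalence relation generated by homotopies $C\otimes X\to W$.

For a set $\mcA$ of monomorphisms, the class $\ol{\mcA}$ is \emph{$(C\otimes-)$-anodyne} if it contains the following maps:
\begin{enumerate}[label=(An\arabic*),leftmargin=*]
\item $(C\otimes A)\cup(\{\varepsilon\}\otimes B)\into C\otimes B$, for all monomorphisms $A\into B$ and $\varepsilon=0,1$;
\item $(C\otimes A)\cup(\partial C\otimes B)\into C\otimes B$, for all $A\into B$ in $\ol{\mcA}$.
\end{enumerate}

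\begin{thm}[{\cite[Thm.~2.4.19]{Cisinski}}]\label{thm:cisinski}
If $\ol{\mcA}$ is $(C\otimes-)$-anodyne, then there is a Cisinski model structure whose fibrant objects are the simplicial sets $W$ such that $W\to\ast$ lifts against $\mcA$. A map $X\to Y$ is a weak equivalence if and only if $[Y,W]\to[X,W]$ is bijective for all fibrant $W$.
\end{thm}

Every $A\into B$ in $\ol{\mcA}$ is a trivial cofibration in this model structure. Indeed, for fibrant $W$ every map $A\to W$ extends to $B$, and by (An2) so does every homotopy between the restrictions of two maps $B\to W$.

\section{Augmented horns and homotopical behavior}\label{sec:horns}

In this section we recall the definitions from \cite{Feller}, and show that being homotopically-behaved can be tested on augmented horns.

\subsection{Augmented horns}

By a \emph{spine edge at $j$} in $\Delta[n]$ we mean either of the edges $(j-1)\to j$ and $j\to(j+1)$, when it exists. If $n\geq2$, such an edge lies in $\Lambda^j[n]$.

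\begin{defn}
Fix a map $\iota\colon\Delta[1]\to I$. An edge $\Delta[1]\to X$ is an \emph{$I$-edge} if it factors through $\iota$. For a subcomplex $A\subseteq\Delta[n]$ containing an edge $e$, let $A^I_e=A\sqcup_{\Delta[1]}I$ be the pushout of $e$ and $\iota$. Consider the maps
\[
\Lambda^j[n]^I_e\into\Delta[n]^I_e,\qquad n\geq2,\quad 0\leq j\leq n,\quad e\text{ a spine edge at }j.
\]
We call them \emph{$I$-augmented horn inclusions} when $\iota$ is an inclusion, and \emph{pinched horn inclusions} when $I=\ast$.
\end{defn}

Each of these maps is a pushout of $\Lambda^j[n]\into\Delta[n]$. The pasting law for pushouts therefore gives the following lemma.

\begin{lem}\label{lem:upgrade}
Let $n\geq 2$ and let $e$ be a spine edge at $j$. If a horn $\Lambda^j[n]\to X$ sends $e$ to an $I$-edge, then $X\into X\sqcup_{\Lambda^j[n]}\Delta[n]$ is a pushout of $\Lambda^j[n]^I_e\into\Delta[n]^I_e$.\qed
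\end{lem}

\begin{ex}\label{ex:JK}
We need two choices of $\iota$. For $I=J$, it is the edge $01$. For $I=K$, it is the edge $\kappa\colon0\to1$ of the simplicial set $K$ defined as follows. Starting from $\kappa$, attach a 2-simplex $\alpha$ with $d_2\alpha=\kappa$ and $d_1\alpha$ degenerate, and a 2-simplex $\beta$ with $d_0\beta=\kappa$ and $d_1\beta$ degenerate. The faces $d_0\alpha$ and $d_2\beta$ are two new edges, which serve as a left and a right inverse of $\kappa$.
\end{ex}

\subsection{Homotopically-behaved model structures}

For $e=(i\to i+1)$, the codegeneracy $s^i$ induces a \emph{collapse map} $q\colon\Delta[n]^\ast_e\to\Delta[n-1]$.

\begin{defn}
A Cisinski model structure is \emph{homotopically-behaved} if the collapse maps are weak equivalences for all $n\geq2$ and $0\leq i\leq n-1$.
\end{defn}

\begin{prop}\label{prop:behaved}
Let $\Delta[1]\into I$ be an inclusion, and let $\mcM$ be a Cisinski model structure in which $I\to\ast$ is a weak equivalence. Then $\mcM$ is homotopically-behaved if and only if all $I$-augmented horn inclusions are weak equivalences in $\mcM$.
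\end{prop}

\begin{proof}
Each map $A^I_e\to A^\ast_e$ is a pushout of $I\to\ast$ along a monomorphism, and so is a weak equivalence. By the 2-out-of-3 property, we may replace the augmented horn inclusions in the statement by the pinched ones.

Let $n\geq2$, let $e=\{j,j'\}$ be a spine edge at $j$, and let $F$ be the face of $\Delta[n]$ opposite $j'$. The composite
\begin{equation}\label{eq:three}
F\xrightarrow{\ f\ }\Lambda^j[n]^\ast_e\xrightarrow{\ g\ }\Delta[n]^\ast_e\xrightarrow{\ q\ }\Delta[n-1]
\end{equation}
is an isomorphism. We claim that $f$ is a finite composite of pushouts of pinched horn inclusions of dimension less than $n$.

The non-degenerate simplices of $\Lambda^j[n]$ outside $F\cup e$ are $S\cup\{j'\}$ and $S\cup\{j,j'\}$, where $S$ runs over the non-empty proper subsets of $[n]\smallsetminus e$. Attach these pairs in order of increasing $|S|$. The face of $S\cup\{j,j'\}$ opposite $j'$ lies in $F$, and the faces opposite elements of $S$ are already present. So each step fills a horn at $j$, of dimension $|S|+1$ between $2$ and $n-1$, with $e$ as a spine edge at $j$. Now collapse $e$ throughout. Since $(F\cup e)^\ast_e\cong F$, Lemma \ref{lem:upgrade} proves the claim.

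Thus, if the pinched horn inclusions of dimension less than $n$ are weak equivalences, then so is $f$, and \eqref{eq:three} shows that $g$ is a weak equivalence if and only if $q$ is. Both implications follow, the forward one by induction on $n$.
\end{proof}

\section{The minimal model structures}\label{sec:minimal}

In this section we apply Theorem \ref{thm:cisinski} to the cylinders $J\times-$ and $K\times-$, and deduce the main theorem.

\subsection{Expansions}

For $I=J$ or $K$, let $\mcA_I$ be the set consisting of the $I$-augmented horn inclusions and the two maps $\{0\}\into I$ and $\{1\}\into I$. The construction depends on the following statement.

\begin{prop}\label{prop:closed}
Let $I=J$ or $K$. If $u$ is a monomorphism and $v$ is in $\ol{\mcA_I}$, then $u\pp v$ is in $\ol{\mcA_I}$.
\end{prop}

To prove it, we isolate a property shared by all of the maps in $\mcA_I$.

\begin{defn}
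Let $y$ be an edge of $Y$. An inclusion $X\into Y$ is a \emph{$y$-expansion} if $Y$ is the union of a finite or infinite sequence
\[
X=Y^0\subseteq Y^1\subseteq Y^2\subseteq\cdots
\]
in which each step is a pushout of some $\Lambda^j[n]\into\Delta[n]$ with $n\geq1$, and the resulting map $\Delta[n]\to Y$ sends a spine edge at $j$ to $y$.
\end{defn}

We allow horns of dimension $1$ here, and $y$ need not lie in $X$.

\begin{lem}\label{lem:generators}
Let $I=J$ or $K$. Every map $X\into Y$ in $\mcA_I$ is a $y$-expansion for some $I$-edge $y$ of $Y$.
\end{lem}

\begin{proof}
The inclusion $\Lambda^j[n]^I_e\into\Delta[n]^I_e$ is an $e$-expansion with one step. For $\{\varepsilon\}\into I$ we take $y=\iota$. The first step is $\{\varepsilon\}=\Lambda^\varepsilon[1]\into\Delta[1]$, so it remains to show that $\Delta[1]\into I$ is an $\iota$-expansion.

For $K$ this holds by definition: $\alpha$ fills a horn $\Lambda^0[2]$ whose edge $0\to1$ is $\kappa$, and $\beta$ fills a horn $\Lambda^2[2]$ whose edge $1\to2$ is $\kappa$.

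For $J$, let $w_n=0101\cdots$ be the alternating word with $n+1$ letters, and let $J^n$ be the subcomplex that it generates. The non-degenerate simplices of $J^n$ are $w_n$ and the alternating words with at most $n$ letters. Hence $J^1=\Delta[1]$, the union of the $J^n$ is $J$, and the non-degenerate simplices of $J^n$ outside $J^{n-1}$ are $w_n$ and $d_0w_n$. For $k>0$ the word $d_kw_n$ has $n$ letters and begins with $0$, so it lies in $J^{n-1}$. Thus $J^{n-1}\into J^n$ is a pushout of $\Lambda^0[n]\into\Delta[n]$, and the edge $0\to1$ of $w_n$ is $\iota$.
\end{proof}

\subsection{Proving Proposition \ref{prop:closed}}

We first decompose a product of two simplices, using the pairing from \cite[\S2]{Moss}.

\begin{lem}\label{lem:pairing}
Let $m,n\geq1$ and let $e$ be a spine edge at $j$ in $\Delta[n]$. The inclusion
\[
D=(\partial\Delta[m]\times\Delta[n])\cup(\Delta[m]\times\Lambda^j[n])\into\Delta[m]\times\Delta[n]
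\]
is a finite composite of pushouts of horn inclusions $\Lambda^k[r]\into\Delta[r]$ with $r\geq2$, each having a spine edge at $k$ of the form $\{b\}\times e$ with $b\in[m]$.
\end{lem}

\begin{proof}
Reversing the orders of $[m]$ and $[n]$ if necessary, assume that $e=(j\to j+1)$. Call a chain in $[m]\times[n]$ \emph{new} if it is not in $D$. This means that its first coordinates cover $[m]$ and its second coordinates cover $[n]\smallsetminus\{j\}$. For a new chain $\sigma$, set
\[
b(\sigma)=\min\{b\mid(b,j+1)\in\sigma\},\qquad p(\sigma)=(b(\sigma),j).
\]
Every element of $\sigma$ strictly below $(b(\sigma),j+1)$ has second coordinate at most $j$, so $\sigma\cup\{p(\sigma)\}$ is a chain. Inserting or deleting $p(\sigma)$ keeps $\sigma$ new and does not change $b(\sigma)$. The new chains are therefore partitioned into pairs $\{\tau,\ \tau\smallsetminus\{p(\tau)\}\}$ with $p(\tau)\in\tau$. Call $\tau$ the \emph{top} of its pair. Since $m\geq1$, a new chain has at least two elements, so a top has at least three.

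Order the pairs by increasing size of the top, then by decreasing value of $b$, breaking any remaining ties arbitrarily. We attach them to $D$ in this order. Suppose that $D$ and the pairs before that of a top $\tau$ form a subcomplex $D'$. Write $b=b(\tau)$ and $p=(b,j)$. We check that $\tau\smallsetminus\{x\}$ lies in $D'$ for every $x\in\tau$ other than $p$. We may assume that this face is new.
\begin{itemize}
\item If $x\neq(b,j+1)$, then the face is itself a top, and it is smaller than $\tau$.
\item If $x=(b,j+1)$, then the top of its pair is no larger than $\tau$, and has a larger value of $b$.
\end{itemize}
In both cases the face belongs to an earlier pair. Hence adjoining $\tau$ and $\tau\smallsetminus\{p\}$ to $D'$ gives a subcomplex, obtained by filling the horn of $\tau$ at $p$. The vertex following $p$ in $\tau$ is $(b,j+1)$, so $\{b\}\times e$ is a spine edge at $p$.
\end{proof}

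\begin{lem}\label{lem:product}
Let $\Delta[1]\into I$ be any inclusion, let $y$ be an $I$-edge of $Y$, and let $X\into Y$ be a $y$-expansion. For $m\geq1$, the map
\[
(\partial\Delta[m]\times Y)\cup(\Delta[m]\times X)\into\Delta[m]\times Y
\]
is a countable composite of pushouts of $I$-augmented horn inclusions.
\end{lem}

\begin{proof}
Let $(Y^t)$ be the given filtration, and put
\[
Z^t=(\partial\Delta[m]\times Y)\cup(\Delta[m]\times Y^t).
\]
Each $Z^t\into Z^{t+1}$ is a pushout of an inclusion as in Lemma \ref{lem:pairing}, with $e$ sent to $y$. It is therefore obtained by filling horns of dimension at least $2$, each having some $\{b\}\times y$ as a spine edge at its vertex. Since $m\geq1$, we have
\[
\{b\}\times Y\subseteq\partial\Delta[m]\times Y\subseteq Z^0.
\]
So $\{b\}\times y$ is an $I$-edge of $Z^0$, and Lemma \ref{lem:upgrade} applies to each of these horns.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:closed}]
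By saturation in each variable, we may assume that $u$ is $\partial\Delta[m]\into\Delta[m]$ and that $v$ is in $\mcA_I$. If $m=0$, then $u\pp v\cong v$. If $m\geq1$, apply Lemmas \ref{lem:generators} and \ref{lem:product}.
\end{proof}

\subsection{The model structures and their universal property}

\begin{thm}\label{thm:exists}
For $I=J$ or $K$, there is a Cisinski model structure $\mcM_I$ whose fibrant objects are the simplicial sets with lifts of all $I$-augmented horn inclusions. A Cisinski model structure $\mcM$ is a localization of $\mcM_I$ if and only if $\mcM$ is homotopically-behaved and $I\to\ast$ is a weak equivalence in $\mcM$.
\end{thm}

\begin{proof}
For the cylinder $I\times-$, the maps in (An1) are pushout-products of $\{\varepsilon\}\into I$ with monomorphisms. Those in (An2) are pushout-products of the monomorphism $\{0\}\sqcup\{1\}\into I$ with maps in $\ol{\mcA_I}$. By Proposition \ref{prop:closed}, the class $\ol{\mcA_I}$ is $(I\times-)$-anodyne, and Theorem \ref{thm:cisinski} gives a model structure $\mcM_I$. The maps $\{\varepsilon\}\into I$ have retractions, so they impose no condition on the fibrant objects.

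The maps in $\mcA_I$ are weak equivalences in $\mcM_I$. Hence so is $I\to\ast$, and $\mcM_I$ is homotopically-behaved by Proposition \ref{prop:behaved}. Both properties pass to localizations.

Conversely, suppose that $\mcM$ has both properties. By Proposition \ref{prop:behaved}, the $I$-augmented horn inclusions are trivial cofibrations in $\mcM$. Every fibrant object of $\mcM$ is thus fibrant in $\mcM_I$, and Lemma \ref{lem:compare} applies.
\end{proof}

Taking $I=J$ proves the theorem in the introduction, since $J\to\ast$ is always a weak equivalence.

\subsection{Comparison with pointwise cylinders and quasi-categories}

The \emph{pointwise cylinder} of an inclusion $\iota\colon\Delta[1]\into I$ is
\[
\iota\odot X=(\Delta[1]\times X)\sqcup_{\Delta[1]\times\sk_0X}(I\times\sk_0X).
\]
Its set of $k$-simplices is the disjoint union of $\Delta[1]_k\times X_k$ and $(I_k\smallsetminus\Delta[1]_k)\times X_0$, from which one reads off that it is exact.

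\begin{prop}\label{prop:pointwise}
Let $\iota\colon\Delta[1]\into I$ be any inclusion. The model structure associated with an $(\iota\odot-)$-anodyne class is homotopically-behaved, and $I\to\ast$ is a weak equivalence in it.
\end{prop}

\begin{proof}
Axiom (An1) for $\varnothing\into\ast$ says that $\{0\}\into I$ is anodyne, which gives the second claim.

Let $e=(i\to i+1)$. The collapse map $q\colon\Delta[n]^\ast_e\to\Delta[n-1]$ has a section $d$ induced by $d^{i+1}$. The map $d^{i+1}s^i\colon[n]\to[n]$ sends $i+1$ to $i$ and fixes everything else, so the inequality $d^{i+1}s^i\leq\id$ defines a homotopy $\Delta[1]\times\Delta[n]\to\Delta[n]$. This homotopy sends $\Delta[1]\times e$ into $e$, and therefore descends to a homotopy
\[
\Delta[1]\times\Delta[n]^\ast_e\to\Delta[n]^\ast_e
\]
from $dq$ to the identity. The latter is constant on $\Delta[1]\times\{x\}$ for each vertex $x$, so it extends to $\iota\odot\Delta[n]^\ast_e$ by constant maps on the copies of $I$. Thus $q$ induces a bijection on $[-,W]$ for every $W$, and is a weak equivalence.
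\end{proof}

We use two results of Joyal. First, the quasi-categories are the fibrant objects of a Cisinski model structure \cite{Joyal:theory}. Second, in a quasi-category a horn $\Lambda^0[n]$ with $n\geq2$ has a filler if its edge $0\to1$ is invertible in the homotopy category, and dually for $\Lambda^n[n]$ and its edge $(n-1)\to n$ \cite[Thm.~1.3]{Joyal:published}.

\begin{prop}\label{prop:joyal}
The Joyal model structure is a localization of $\mcM_K$.
\end{prop}

\begin{proof}
A $K$-edge of a quasi-category has a left and a right inverse in the homotopy category, and so is invertible there. Quasi-categories therefore have lifts of the outer $K$-augmented horn inclusions, and they have lifts of the inner ones by definition. Now apply Lemma \ref{lem:compare}.
\end{proof}

We can now assemble the full statement of \cite[Thm.~4.33]{Feller}.

\begin{thm}\label{thm:summary}
The model structures $\mcM_J$ and $\mcM_K$ are homotopically-behaved and have the following properties.
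\begin{enumerate}
\item
\begin{enumerate}
\item All homotopically-behaved model structures are localizations of $\mcM_J$.
\item For any inclusion $\iota\colon\Delta[1]\into I$, the model structure of any $(\iota\odot-)$-anodyne class is a localization of $\mcM_J$.
\item A simplicial set is fibrant in $\mcM_J$ exactly when it has lifts of all $J$-augmented horn inclusions.
\item The Joyal model structure is a localization of $\mcM_J$.
\end{enumerate}
\item
\begin{enumerate}
\item The localization of $\mcM_J$ at $K\to\ast$ is $\mcM_K$.
\item The model structure of any $(\kappa\odot-)$-anodyne class is a localization of $\mcM_K$.
\item A simplicial set is fibrant in $\mcM_K$ exactly when it has lifts of all $K$-augmented horn inclusions.
\item The Joyal model structure is a localization of $\mcM_K$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{thm:exists} gives both parts (c). It also shows that the localizations of $\mcM_J$ are exactly the homotopically-behaved model structures, and that the localizations of $\mcM_K$ are exactly those among them in which $K\to\ast$ is a weak equivalence. This gives both parts (a) and, with Proposition \ref{prop:pointwise}, both parts (b). Part (2d) is Proposition \ref{prop:joyal}, and (1d) follows from it by (2a).
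\end{proof}

\section{Special horns and Cartesian products}\label{sec:special}

Lemma \ref{lem:product} holds for an arbitrary inclusion $\Delta[1]\into I$, so further augmented horns can be added at no cost. Recall that a Cisinski model structure is \emph{Cartesian} if the pushout-product of a monomorphism with a trivial cofibration is a trivial cofibration.

\begin{thm}\label{thm:family}
Let $\mcE$ be a set of inclusions $\Delta[1]\into T$ that contains one of the two inclusions $\Delta[1]\into I$ of Example \ref{ex:JK}. There is a Cartesian Cisinski model structure whose fibrant objects are the simplicial sets with lifts of the $T$-augmented horn inclusions for all $\Delta[1]\into T$ in $\mcE$.
\end{thm}

\begin{proof}
Let $\mcA$ consist of $\mcA_I$ and all of these $T$-augmented horn inclusions. Each of the latter is an expansion along a $T$-edge, so Lemma \ref{lem:product} applies to it with $T$ in place of $I$. As in Proposition \ref{prop:closed}, the class $\ol{\mcA}$ is closed under pushout-products with monomorphisms. It is therefore $(I\times-)$-anodyne, and Theorem \ref{thm:cisinski} gives the model structure.

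For every $B$, the functor $B\times-$ preserves $\ol{\mcA}$, so $W^B$ is fibrant whenever $W$ is. The natural bijection $[B\times X,W]\cong[X,W^B]$ then shows that $B\times-$ preserves weak equivalences. Let $A\into B$ be a monomorphism and $X\into Y$ a trivial cofibration. In the sequence
\[
B\times X\into(A\times Y)\cup(B\times X)\into B\times Y,
\]
the first map is a pushout of the trivial cofibration $A\times X\into A\times Y$, and the composite is a weak equivalence. Hence the second map is a weak equivalence.
\end{proof}

When $\mcE$ has one element, Theorem \ref{thm:family} says that $\mcM_J$ and $\mcM_K$ are Cartesian. When $\mcE$ is the set of inverting inclusions of \cite[\S5]{Feller}, which contains $\kappa$, it constructs the special horn model structure and shows that this too is Cartesian.

\end{document}
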